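\documentclass[11pt]{article}
\usepackage{latexsym}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\begin{document}

\title{A short proof of the semi-classical dispersive estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We give a short proof of the dispersive estimates of Cardoso,
Cuevas and Vodev for the wave and Schr\"odinger groups of a short-range,
second-order perturbation of $-h^2\Delta$. Both groups are treated by a single
convolution estimate for the Fourier transform of the resolvent. The resulting
bounds are slightly stronger than the original ones, and the metric
perturbation need not be small in any dimension.

\section{Introduction and statement of results}

Let $n\ge 2$, $0<h\le 1$, $\sigma\ge 0$, and put
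${\cal D}_{x_j}=-ih\partial_{x_j}$, $P_0(h)=-h^2\Delta$. When localized near a
positive energy, the groups $e^{it\sqrt{P_0(h)}}$ and $e^{itP_0(h)}$ map
$\langle x\rangle^{-\sigma}L^1$ to $\langle x\rangle^{\sigma}L^\infty$ with
norms $O(h^{-n-\sigma}t^{-\frac{n-1}{2}-\sigma})$ and
$O(h^{-n-\sigma}t^{-\frac n2-\sigma})$, respectively. Cardoso, Cuevas and Vodev
\cite{CCV} showed that the same decay in $t$, with a loss in $h$, holds for
self-adjoint operators on $L^2({\bf R}^n)$ of the form
$$P(h)=\sum_{i,j=1}^n{\cal D}_{x_i}a_{ij}{\cal D}_{x_j}
+\sum_{j=1}^n\left(b_j{\cal D}_{x_j}+{\cal D}_{x_j}b_j\right)+V,
\qquad V=V^0+hV^1.$$
Our aim is to give a simpler proof of their theorem.

We begin with the hypotheses, in which all constants are independent of $h$.
The coefficients are real and may depend on $h$, with $a_{ij},b_j,V^0\in C^1$
and $V^1\in L^\infty$. The operator is elliptic in the sense that
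$$\left\|{\cal D}_x^\alpha(P(h)\pm i)^{-1}\right\|_{L^2\to L^2}\le C,
\quad|\alpha|\le 2.\eqno{(1.1)}$$
With $(a^\flat_{ij})$ denoting the identity matrix, we assume that
$$\left|\partial_x^\alpha(a_{ij}-a^\flat_{ij})\right|
+\left|\partial_x^\alpha b_j\right|+\left|\partial_x^\alpha V^0\right|
+\left|V^1\right|\le C\langle x\rangle^{-\delta},\quad|\alpha|\le 1.
\eqno{(1.2)}$$
The size of the perturbation is recorded by a number $\nu\in\{0,1,2\}$ such that
$$\left|a_{ij}-a^\flat_{ij}\right|+|b_j|+|V|\le Ch^\nu\langle x\rangle^{-\delta}.
\eqno{(1.3)}$$
This is the number $\nu$ of \cite{CCV}; see (2.9) and (2.10) there, which imply
(1.3). Lastly, we fix a compact interval $I\subset(0,+\infty)$ and assume the
limiting absorption principle on it. That is, for each $s>1/2$ the weighted
resolvent extends norm-continuously to $I$ from both half-planes, and
$$\left\|\langle x\rangle^{-s}(P(h)-z\pm i0)^{-1}\langle x\rangle^{-s}
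\right\|_{L^2\to L^2}\le C\mu(h),\quad z\in I,\eqno{(1.4)}$$
where $\mu(h)\ge h^{-1}$.

For a smooth function $\varphi$, independent of $h$ and supported in the
interior of $I$, set
$$A_1(h,\sigma)=h^{n+\sigma}\sup_{t\neq 0}|t|^{\frac{n-1}{2}+\sigma}
\left\|\langle x\rangle^{-\sigma}e^{it\sqrt{P(h)}}\varphi(P(h))
\langle x\rangle^{-\sigma-s}\right\|_{L^2\to L^\infty},\quad s>\frac n2,$$
$$A_2(h,\sigma)=h^{n+\sigma}\sup_{t\neq 0}|t|^{\frac{n-1}{2}+\sigma}
\left\|\langle x\rangle^{-\sigma}e^{it\sqrt{P(h)}}\varphi(P(h))
\langle x\rangle^{-\sigma}\right\|_{L^1\to L^\infty}.$$
Define $B_1(h,\sigma)$ and $B_2(h,\sigma)$ in the same way, with the group
$e^{itP(h)}$, the factor $|t|^{\frac n2+\sigma}$, and $s>\frac{n+1}{2}$.

\begin{Theorem} Assume (1.1)-(1.4) and let $\sigma\ge 0$. If
$\delta>\frac{n+2}{2}+\sigma$, then
$$A_1(h,\sigma)\le Ch^{\nu+\sigma+\frac{n-2}{2}}\mu(h)^{\frac n2+\sigma}+C,
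\eqno{(1.5)}$$
$$A_2(h,\sigma)\le Ch^{2\nu+\sigma-2}\mu(h)^{\frac n2+\sigma}
+Ch^{\nu-\frac{n+1}{2}}+C.\eqno{(1.6)}$$
If $\delta>\frac{n+3}{2}+\sigma$, then
$$B_1(h,\sigma)\le Ch^{\nu+\sigma+\frac{n-2}{2}}\mu(h)^{\frac{n+1}{2}+\sigma}+C,
\eqno{(1.7)}$$
$$B_2(h,\sigma)\le Ch^{2\nu+\sigma-2}\mu(h)^{\frac{n+1}{2}+\sigma}
+Ch^{\nu-\frac{n+1}{2}}+C.\eqno{(1.8)}$$
\end{Theorem}

This contains Theorem 1.1 of \cite{CCV}. The four bounds stated there are
obtained by multiplying the first term of each of ours by
$(h\mu(h))^{1/2}\mu(h)^\varepsilon\ge 1$. It is also assumed there, for
$n\ge 4$, that $a_{ij}-a^\flat_{ij}$ is uniformly small. We do not need this.

As in \cite{CCV}, high-frequency estimates follow for a self-adjoint operator
$$G=-\sum_{i,j=1}^n\partial_{x_i}a_{ij}\partial_{x_j}
+i\sum_{j=1}^n\left(b_j\partial_{x_j}+\partial_{x_j}b_j\right)+V$$
with domain $H^2$ and real coefficients $a_{ij},b_j\in C^1$, $V\in L^\infty$
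independent of $h$. Suppose that $a_{ij}-a^\flat_{ij}$, $b_j$, their first
derivatives, and $V$ are $O(\langle x\rangle^{-\delta})$. Suppose also that the
limiting absorption principle holds on $[\lambda_0^2,+\infty)$, $\lambda_0>0$,
with
$$\left\|\langle x\rangle^{-s}(G-\lambda^2\pm i0)^{-1}\langle x\rangle^{-s}
\right\|_{L^2\to L^2}\le C\lambda^{k-1},\quad\lambda\ge\lambda_0,\ s>1/2,
\eqno{(1.9)}$$
for some $k\ge 0$. Let $2-\nu$ be the order of $G+\Delta$, and put
$$p_n=\max\left\{0,\ \frac{n+1}{2}-\nu,\ \frac{n+4}{2}-2\nu
+k\left(\frac n2+\sigma\right)\right\},$$
$$q_n=\max\left\{0,\ \frac{n+5}{2}-2\nu
+k\left(\frac{n+1}{2}+\sigma\right)\right\}.$$
Take a smooth $\chi_0$, supported in $(\lambda_0,+\infty)$ and equal to $1$
near $+\infty$.

\begin{Theorem} Let $G$ be as above and $t\neq 0$. If
$\delta>\frac{n+2}{2}+\sigma$ and $r>\frac{n+1}{2}+p_n$, then
$$\left\|\langle x\rangle^{-\sigma}e^{it\sqrt G}G^{-r/2}\chi_0(\sqrt G)
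\langle x\rangle^{-\sigma}\right\|_{L^1\to L^\infty}
\le C|t|^{-\frac{n-1}{2}-\sigma}.$$
If $\delta>\frac{n+3}{2}+\sigma$ and $r>q_n-\sigma$, then
$$\left\|\langle x\rangle^{-\sigma}e^{itG}G^{-r/2}\chi_0(\sqrt G)
\langle x\rangle^{-\sigma}\right\|_{L^1\to L^\infty}
\le C|t|^{-\frac n2-\sigma}.$$
\end{Theorem}

The numbers $p_n,q_n$ do not exceed those of \cite[Theorem 1.2]{CCV}, so that
theorem is recovered as well; its estimate (1.18) is the case $r=0$. For
potentials, estimates with a loss of derivatives were proved earlier by Vodev
\cite{V1}, \cite{V2}. Goldberg and Visan \cite{GV} showed that the lossless
Schr\"odinger estimate can fail for rough potentials when $n\ge 4$. For
magnetic potentials, the bound (1.9) with $k=0$ and the three-dimensional wave
group are studied in \cite{CCV2}.

The only earlier proof of these estimates known to us is that of \cite{CCV}. It
has three parts. The difference $\varphi(P(h))-\varphi(P_0(h))$ is estimated
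through the Helffer-Sj\"ostrand formula, a decomposition of the free resolvent
and a Neumann series on $L^1$. Local decay is deduced, by mollification, from
H\"older estimates for the derivatives of the resolvent. Duhamel's formula is
then applied twice for each group.

Here the first part is not needed. Interior elliptic regularity reduces the
theorem to $L^2$ data supported in balls of radius $h$, for which the
singularity of the free resolvent is harmless. The second part becomes an
induction on the decay rate, with no H\"older estimates. The third becomes one
application of Young's inequality, in $L^2$ for the wave group and in $L^1$ for
the Schr\"odinger group.

Several of the tools are borrowed. The commutator with the generator of
dilations is used in \cite{CCV} and is classical (see \cite{JMP}). Lemma 3.2 is
a form of Kato's smoothing estimate \cite{K}, and the idea of combining the two
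to gain a power of $t$ appears in Larenas and Soffer \cite{LS}. The use of
$L^1$ bounds on the Fourier transform of the resolvent to obtain Schr\"odinger
decay comes from Goldberg and Schlag \cite{GS} and Beceanu and Goldberg
\cite{BG}. The finite Born expansion, and the comparison of $|x-y|$ with $|y|$
in our appendix, are also found in \cite{GS}. The passage from $L^2$ to Sobolev
norms by the identity (2.5) is standard and is used in \cite{CCV2}.

\section{Study of the operator $P(h)$}

We conjugate by the unitary dilation $f(x)\mapsto h^{n/2}f(hx)$. Then $P_0(h)$
becomes $P_0=-\Delta$, and $P(h)$ becomes an operator $P=P_0+W$ whose
coefficients are evaluated at $hx$. The weight $\langle x\rangle$ becomes
$\rho(x)=\langle hx\rangle$, which satisfies $|\nabla\rho|\le\rho$ and
$$\langle x\rangle\le h^{-1}\rho(x),\qquad
\langle x-y\rangle\le 2h^{-1}\rho(x)\rho(y).\eqno{(2.1)}$$
To return to the original variables, one multiplies $L^2\to L^\infty$ norms by
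$h^{-n/2}$ and $L^1\to L^\infty$ norms by $h^{-n}$.

We write $\mu=\mu(h)$ and note that $\delta>2$ in Theorem 1.1. Constants may
depend on exponents and cut-off functions, but not on $h$, on time, or on the
centres of the balls $B(y,r)$. Let $H^k_s$ be the space with norm
$\|\rho^su\|_{H^k}$, and let $L^2_s=H^0_s$. Thus $H^{-1}_s$ is dual to
$H^1_{-s}$. By (1.3),
$$|\langle Wu,v\rangle|\le Ch^\nu\int\rho^{-\delta}(|u|+|\nabla u|)
(|v|+|\nabla v|)\,dx.\eqno{(2.2)}$$
In particular, $W:H^1_{-s}\to H^{-1}_{s'}$ has norm $O(h^\nu)$ when
$s+s'\le\delta$.

\begin{prop} Assume (1.1) and (1.2). There is a constant $M>0$ such that
$\Gamma=(P+M)^{-1}$ satisfies
$$\|\Gamma\|_{H^{-1}_s\to H^1_s}\le C,\quad|s|\le\delta.\eqno{(2.3)}$$
If $u$ lies in the domain of every power of $P$, then $u$ is continuous and
$$|u(y)|\le C\sum_{j=0}^n\left\|P^ju\right\|_{L^2(B(y,1))},
\quad y\in{\bf R}^n.\eqno{(2.4)}$$
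\end{prop}

{\it Proof.} By (1.1), $P$ has domain $H^2$ and
$\|u\|_{H^2}\le C(\|Pu\|_{L^2}+\|u\|_{L^2})$. Taking
$u=e^{i\tau x\cdot\xi}\theta(x)$ with $\theta\in C_0^\infty$ and letting
$\tau\to\infty$, we find $|\sum a_{ij}\xi_i\xi_j|\ge c|\xi|^2$ everywhere. The
sum is continuous in $x$ and positive for large $|x|$, so $(a_{ij})$ is
uniformly positive. The quadratic form of $\rho^sP\rho^{-s}$ has principal
coefficients $a_{ij}$ and uniformly bounded lower-order coefficients. Hence
$\rho^s(P+M)\rho^{-s}$ is uniformly coercive on $H^1$ for large $M$, and the
Lax-Milgram lemma gives (2.3).

For (2.4), write $B_r=B(y,r)$, let $0<r'<r\le 1$, and put
$L=\sum a_{ij}\partial_i\partial_j$. The coefficients of $L$ are uniformly
Lipschitz, and $|Lu|\le|Pu|+C|\nabla u|+C|u|$. We use the interior estimate
\cite[Theorem 9.11 and Lemma 9.16]{GT}: if $2\le q<\infty$, $u\in H^2(B_r)$ and
$u,Lu\in L^q(B_r)$, then $u\in W^{2,q}(B_{r'})$ and
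$$\|u\|_{W^{2,q}(B_{r'})}\le C\|Lu\|_{L^q(B_r)}+C\|u\|_{L^q(B_r)}.$$
Set $1/q_k=1/2-k/(2n)$. Caccioppoli's inequality, and the interior estimate
followed by the Sobolev embedding, give respectively
$$\|u\|_{W^{1,q_0}(B_{r'})}\le C\|Pu\|_{L^2(B_r)}+C\|u\|_{L^2(B_r)},$$
$$\|u\|_{W^{1,q_{k+1}}(B_{r'})}\le C\|Pu\|_{L^{q_k}(B_r)}
+C\|u\|_{W^{1,q_k}(B_r)},\quad 0\le k\le n-2.$$
The same inequalities hold for each $P^ju$. By induction,
$\|u\|_{W^{1,q_k}(B_r)}\le C\sum_{j\le k+1}\|P^ju\|_{L^2(B_1)}$ for every
$r<1$. Since $q_{n-1}=2n>n$, Morrey's inequality gives (2.4).
\eproof

The resolvent identity, applied twice, gives
$$(P-z)^{-1}=\Gamma+(z+M)\Gamma^2+(z+M)^2\Gamma(P-z)^{-1}\Gamma.\eqno{(2.5)}$$
Therefore, for $1/2<s\le\delta$, the continuity up to $I$ and the bound
$O(\mu)$ in (1.4) also hold in the norm of operators $H^{-1}_s\to H^1_{-s}$.

\section{Uniform decay on weighted Sobolev spaces}

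Let $J$ be the set of real $\lambda$, of either sign, such that $\lambda^2$ is
interior to $I$. For $\lambda\in J$ and $\chi\in C_0^\infty(J)$ put
$$R(\lambda)=\left(P-(\lambda+i0)^2\right)^{-1},\qquad
T_\chi(t)=\frac{1}{2\pi}\int e^{-it\lambda}\chi(\lambda)R(\lambda)\,d\lambda.$$
Note that $R(\lambda)^*=R(-\lambda)$. We denote by $\|B\|_s$ the norm of an
operator $B:H^{-1}_s\to H^1_{-s}$, and by $|B|_s$ its norm $L^2_s\to L^2_{-s}$.
Both are computed from $\langle Bf,g\rangle$ with $f,g\in C_0^\infty$.

\begin{Theorem} Assume (1.1), (1.2) and (1.4) with $\delta>2$. For
$0\le\ell<s\le\delta-1$ and every $\chi\in C_0^\infty(J)$,
$$\|T_\chi(t)\|_s\le C\langle t/\mu\rangle^{-\ell},\quad t\in{\bf R}.
\eqno{(3.1)}$$
\end{Theorem}

The proof rests on two lemmas, which are proved afterwards. Let
$\Lambda=x\cdot\nabla$.

\begin{lemma} For $1/2<s\le\delta$ and $f\in C_0^\infty$,
$$\int_J\|R(\lambda)f\|^2_{H^1_{-s}}\,d\lambda\le C\mu\|f\|^2_{L^2}.$$
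\end{lemma}

\begin{lemma} There is an operator $Q$, uniformly bounded from $H^1_{-s}$ to
$H^{-1}_{s'}$ whenever $s+s'=\delta-1$, with the following property. For
$f,g\in C_0^\infty$ the function $\langle R(\lambda)f,g\rangle$ is $C^1$ on
$J$, and
$$\lambda\partial_\lambda\langle Rf,g\rangle
=\langle[\Lambda,R]f,g\rangle-2\langle Rf,g\rangle-\langle QRf,R^*g\rangle.
\eqno{(3.2)}$$
\end{lemma}

{\it Proof of Theorem 3.1.} Put $\widetilde\chi=(\lambda^2+M)^2\chi$. By (2.3)
and (2.5),
$$\|T_\chi(t)\|_s\le C_N\langle t\rangle^{-N}+C|T_{\widetilde\chi}(t)|_s,
\quad 0\le s\le\delta,\eqno{(3.3)}$$
for every $N$. Since $\mu\ge 1$, it is enough at each stage to estimate
$|T_\chi(t)|_s$ for all $\chi$.

We start with $s=0$. The operator $T_\chi(t)$ is the limit, as
$\eta\to 0^+$, of $F_\eta(P)$, where
$$F_\eta(z)=\frac{1}{2\pi}\int
\frac{e^{-it\lambda}\chi(\lambda)}{z-(\lambda+i\eta)^2}\,d\lambda.$$
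For $z<0$ and small $\eta$ the denominator stays away from zero. For $z\ge 0$
the formula
$(z-\zeta^2)^{-1}=i\zeta^{-1}\int_0^\infty e^{i\zeta\tau}\cos(\tau\sqrt z)d\tau$,
${\rm Im}\,\zeta>0$, bounds $|F_\eta(z)|$ by the $L^1$ norm of the Fourier
transform of $\chi(\lambda)/(\lambda+i\eta)$. So $F_\eta$ is bounded uniformly
in $z,t,\eta$, and the spectral theorem gives $|T_\chi(t)|_0\le C$. By (3.3),
$\|T_\chi(t)\|_0\le C$.

Next set $\psi=\chi/\lambda$, multiply (3.2) by $e^{-it\lambda}\psi(\lambda)$
and integrate by parts. We obtain
$$itT_\chi(t)=T_{\chi'-2\psi}(t)+[\Lambda,T_\psi(t)]-S(t),$$
where
$$\langle S(t)f,g\rangle=\frac{1}{2\pi}\int e^{-it\lambda}\psi(\lambda)
\langle QR(\lambda)f,R(-\lambda)g\rangle\,d\lambda.$$
By (2.1), both $\Lambda$ and $\Lambda^*$ map $L^2_s$ to $H^{-1}_{s-1}$ with
norm $O(h^{-1})=O(\mu)$. Hence, for $s\ge 1$,
$$|t|\,|T_\chi(t)|_s\le C\|T_{\chi'-2\psi}(t)\|_{s-1}
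+C\mu\|T_\psi(t)\|_{s-1}+|S(t)|_s.\eqno{(3.4)}$$
The Cauchy-Schwarz inequality and Lemma 3.2, with exponent $(\delta-1)/2>1/2$,
show that $|S(t)|_0\le C\mu$. Thus (3.4) and the case $s=0$ give
$|T_\chi(t)|_1\le C\langle t/\mu\rangle^{-1}$. Interpolating the weights and
using (3.3), we get
$$\|T_\chi(t)\|_s\le C\langle t/\mu\rangle^{-s},\quad 0\le s\le 1.\eqno{(3.5)}$$

Now let $1<s\le\delta-1$, and suppose that (3.1) is known for $s-1$. We may
assume $1\le\ell<s$, and we choose $\epsilon>0$ with $\ell+\epsilon<s$. Take a
real $\psi_1\in C_0^\infty(J)$ equal to $1$ on ${\rm supp}\,\psi$. By
Parseval's formula,
$$\langle S(t)f,g\rangle=\int_{t_1+t_2=t}
\langle QT_\psi(t_1)f,T_{\psi_1}(t_2)^*g\rangle\,dt_2.$$
Where $|t_1|\ge|t_2|$, we estimate the first factor in $H^1_{-(s-1)}$ by the
induction hypothesis, and the second in $H^1_{-1}$ by (3.5). This is allowed
because $(s-1)+1\le\delta-1$. For unit vectors $f,g$ of $L^2_s$ the integrand
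is then at most
$$C\langle t_1/\mu\rangle^{1-\ell-\epsilon}\langle t_2/\mu\rangle^{-1}
\le C\langle t/\mu\rangle^{1-\ell}\langle t_2/\mu\rangle^{-1-\epsilon}.$$
Where $|t_1|\le|t_2|$ we exchange the roles of the two factors. It follows that
$|S(t)|_s\le C\mu\langle t/\mu\rangle^{1-\ell}$. The other terms on the right
of (3.4) obey the same bound by the induction hypothesis. Together with
$|T_\chi(t)|_s\le C$ and (3.3), this proves (3.1).
\eproof

{\it Proof of Lemma 3.2.} Let $\eta\neq 0$ be real and small, depending on $h$.
Given $v\in L^2(I;H^{-1}_s)$, put $w(z)=(P-z+i\eta)^{-1}v(z)$. By the remark
after (2.5), $\|w\|_{L^2(I;H^1_{-s})}\le C\mu\|v\|$. The resolvent identity
gives
$$\left\|\int_Iw(z)\,dz\right\|^2_{L^2}=\int_I\int_I
\frac{\langle v(z),w(z')\rangle-\langle w(z),v(z')\rangle}{z'-z+2i\eta}
\,dz\,dz'.$$
By Plancherel's theorem, convolution with $(z+2i\eta)^{-1}$ has norm $2\pi$ on
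Hilbert-valued $L^2({\bf R})$. So the right-hand side is at most
$C\mu\|v\|^2$. By duality,
$\int_I\|(P-z-i\eta)^{-1}f\|^2_{H^1_{-s}}dz\le C\mu\|f\|^2_{L^2}$. Now let
$\eta\to 0^\pm$ and put $z=\lambda^2$.
\eproof

{\it Proof of Lemma 3.3.} Since $[P_0,\Lambda]=2P_0$, we have
$[P,\Lambda]=2P+Q$ with $Q=[W,\Lambda]-2W$. Apart from the potential
$v_1(x)=hV^1(hx)$, the terms of $W$ have the form
$\partial^\alpha w\,\partial^\beta$ with $|\alpha|,|\beta|\le 1$ and
$|w|+|x\cdot\nabla w|\le C\rho^{1-\delta}$. We have
$$[\partial^\alpha w\,\partial^\beta,\Lambda]
=\partial^\alpha\left((|\alpha|+|\beta|)w-x\cdot\nabla w\right)\partial^\beta,
\qquad [v_1,\Lambda]=nv_1+\sum_j(x_jv_1\partial_j-\partial_jx_jv_1),$$
and $|x_jv_1|\le C\rho^{1-\delta}$. This proves the mapping property of $Q$.

Let ${\rm Im}\,\lambda>0$, ${\rm Re}\,\lambda\in J$ and $R=(P-\lambda^2)^{-1}$.
The functions $u=Rf$ and $v=R^*g$ stay in $H^2$ after multiplication by $x_j$,
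as one sees by commuting $P$ with truncations of $x_j$. Hence the identity
$$\langle\Lambda u,Pv\rangle-\langle Pu,\Lambda^*v\rangle
=2\langle Pu,v\rangle+\langle Qu,v\rangle$$
extends to them from $C_0^\infty$. Substituting $Pu=f+\lambda^2u$ and
$Pv=g+\bar\lambda^2v$, we get $[\Lambda,R]=2R+2\lambda^2R^2+RQR$ when tested on
$f,g$. This is (3.2), because $\lambda\partial_\lambda R=2\lambda^2R^2$. Since
$(\delta-1)/2>1/2$, the right-hand side of (3.2) is continuous up to $J$, and
the lemma follows.
\eproof

\section{Dispersive estimates}

Let $p=2$ for the wave group and $p=1$ for the Schr\"odinger group, and put
$$U(t)=e^{itP^{1/p}}\varphi(P),\qquad m=\frac{n-1}{2}+\sigma,\qquad
d=m+\frac1p\ge 1.$$
In both cases the hypotheses of Theorem 1.1 read $\delta>d+1$ and $s+\sigma>d$,
and the required decay is $|t|^{1/2-d}$. Let $s_0=1+\epsilon$ and
$s_1=d+\epsilon$, where $\epsilon>0$ is so small that $s_0+s_1\le\delta$ and
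$s_1\le s+\sigma$. Denote by ${\cal F}(y)$ the set of $f$ that vanish outside
$B(y,1)$ and satisfy $\|f\|_{L^2}\le 1$.

\begin{prop} Let $f\in{\cal F}(y)$ and $t\neq 0$. If $g\in L^2_{s_1}$, then
$$|\langle U(t)f,g\rangle|\le C|t|^{\frac12-d}\rho(y)^\sigma
\left(h^{\nu-1}\mu^d+h^{-m-\frac12}\right)\|g\|_{L^2_{s_1}}.\eqno{(4.1)}$$
If $g\in{\cal F}(y')$, then
$$|\langle U(t)f,g\rangle|\le C|t|^{\frac12-d}\rho(y)^\sigma\rho(y')^\sigma
\left(h^{2\nu-2}\mu^d+h^{\nu-m-1}+h^{-\sigma}\right).\eqno{(4.2)}$$
\end{prop}

{\it Proof.} Fix a real, even $\chi\in C_0^\infty(J)$ equal to $1$ on the
support of $\varphi(\lambda^2)$. Write $T=T_\chi$,
$R_0(\lambda)=(P_0-(\lambda+i0)^2)^{-1}$, and
$$u_f(t)=\frac{1}{2\pi}\int e^{-it\lambda}\chi(\lambda)R_0(\lambda)f\,d\lambda.$$
In the appendix we find a function $\omega_f\ge 0$ such that, for every $N$,
$j\in\{0,m\}$ and $q\in\{1,2\}$,
$$|u_f(t,x)|+|\nabla u_f(t,x)|\le C_N\,\omega_f(x)\langle t-|x-y|\rangle^{-N},
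\eqno{(4.3)}$$
$$\left\|\langle x-y\rangle^m\omega_f\right\|_{L^2(B(y',1))}
\le Ch^{-\sigma}\rho(y)^\sigma\rho(y')^\sigma,\eqno{(4.4)}$$
$$\left\|\langle x-y\rangle^j\omega_f\right\|_{L^2_{-r}}
\le Ch^{-j-\frac12}\rho(y)^\sigma,\quad r>j+1/2,\eqno{(4.5)}$$
$$\left\|\langle t\rangle^j\|u_f(t)\|_{H^1_{-r}}\right\|_{L^q_t}
\le Ch^{-j-\frac1q}\rho(y)^\sigma,\quad r>j+1/q.\eqno{(4.6)}$$
The counterpart of (4.6) for $T$ follows from Theorem 3.1 and
$\langle t\rangle\le\mu\langle t/\mu\rangle$:
$$\left\|\langle t\rangle^j\|T(t)\|_r\right\|_{L^q_t}\le C\mu^{j+\frac1q},
\quad j+1/q<r\le\delta-1.\eqno{(4.7)}$$
We will use (4.6) and (4.7) with $(j,q,r)=(m,p,s_1)$ and $(0,1,s_0)$.

For (4.1) we use the identity $R=R_0-RWR_0$, and for (4.2) the identity
$R=R_0-R_0WR_0+R_0WRWR_0$. Both extend to $\lambda\in J$, since the free
resolvent $L^2_r\to H^2_{-r}$, $r>1/2$, is continuous up to the positive real
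axis \cite[Theorem 4.1]{A}. Multiply each resolvent in the expansions by $\chi$
and write it as a Fourier integral. Wherever $\chi(\lambda)=1$, we get
$$\langle R(\lambda)f,g\rangle=\int e^{i\tau\lambda}\Phi(\tau)\,d\tau,
\eqno{(4.8)}$$
with $\Phi=\Phi_0-\Phi_1$ in the first case and $\Phi=\Phi_0-\Phi_2+\Phi_3$ in
the second. Here
$$\Phi_0(\tau)=\langle u_f(\tau),g\rangle,\qquad
\Phi_1(\tau)=\int_{t_1+t_2=\tau}\langle T(t_2)Wu_f(t_1),g\rangle\,dt_1,$$
$$\Phi_2(\tau)=\int_{t_1+t_2=\tau}\langle Wu_f(t_1),u_g(t_2)\rangle\,dt_1,$$
$$\Phi_3(\tau)=\int_{t_1+t_2+t_3=\tau}
\langle T(t_2)Wu_f(t_1),Wu_g(t_3)\rangle\,dt_1dt_3.$$
These functions are integrable, by (2.2) and the case $(0,1,s_0)$ of (4.6) and
(4.7). We now estimate them in the norm
$[\Phi]=\|\langle\tau\rangle^m\Phi\|_{L^p}$.

For large $N$ we have
$[\langle\,\cdot-\tau_0\rangle^{-N}]\le C\langle\tau_0\rangle^m$. So (4.3) and
Minkowski's inequality give
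$$[\Phi_0]\le C\int\langle x-y\rangle^m\omega_f|g|\,dx.$$
By (4.5) this is at most $Ch^{-m-1/2}\rho(y)^\sigma\|g\|_{L^2_{s_1}}$. If
$g\in{\cal F}(y')$, it is at most $Ch^{-\sigma}\rho(y)^\sigma\rho(y')^\sigma$
by (4.4). Similarly, (2.2) and (4.3) give
$$|\Phi_2(\tau)|\le Ch^\nu\int\rho^{-\delta}\omega_f\,\omega_g\,
\langle\tau-|x-y|-|x-y'|\rangle^{-N}dx.$$
Hence, by the Cauchy-Schwarz inequality and (4.5) with $(j,r)=(m,s_1)$ and
$(0,s_0)$,
$$[\Phi_2]\le Ch^\nu\int\rho^{-\delta}\omega_f\,\omega_g
\left(\langle x-y\rangle^m+\langle x-y'\rangle^m\right)dx
\le Ch^{\nu-m-1}\rho(y)^\sigma\rho(y')^\sigma.$$

In $\Phi_1$ and $\Phi_3$ we use
$\langle\tau\rangle^m\le C\sum_i\langle t_i\rangle^m$. In the term containing
$\langle t_i\rangle^m$, we measure the factor depending on $t_i$ with the
exponent $s_1$ and place it in $L^p$. We measure the other time-dependent
factors with the exponent $s_0$ and place them in $L^1$. The two exponents next
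to each $W$ add up to at most $\delta$, so each $W$ contributes $O(h^\nu)$.
Young's inequality, (4.6) and (4.7) now yield
$$[\Phi_1]\le Ch^\nu\left(h^{-1}\mu^d+h^{-d}\mu\right)\rho(y)^\sigma
\|g\|_{L^2_{s_1}},$$
$$[\Phi_3]\le Ch^{2\nu-1}\left(h^{-1}\mu^d+h^{-d}\mu\right)
\rho(y)^\sigma\rho(y')^\sigma.$$
Moreover $h^{-d}\mu\le h^{-1}\mu^d$, because $h\mu\ge 1$ and $d\ge 1$.

It remains to show that $|\langle U(t)f,g\rangle|\le C|t|^{1/2-d}[\Phi]$. By
Stone's formula and (4.8),
$$\langle U(t)f,g\rangle=\int\Theta(t,\tau)\Phi(\tau)\,d\tau,\qquad
\Theta(t,\tau)=\frac{1}{\pi i}\int_J e^{it|\lambda|^{2/p}+i\tau\lambda}
\varphi(\lambda^2)\lambda\,d\lambda.$$
Let $1/p+1/p'=1$. We have $\|\Theta(t,\cdot)\|_{L^{p'}}\le C|t|^{1/2-1/p}$, by
Plancherel's theorem if $p=2$ and by van der Corput's lemma if $p=1$. If
$|\tau|\le c|t|$ with $c>0$ small, integration by parts gives
$|\Theta|\le C_N\langle t\rangle^{-N}$. For the remaining $\tau$ we have
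$\langle\tau\rangle^{-m}\le C|t|^{-m}$. Therefore
$\|\langle\tau\rangle^{-m}\Theta(t,\tau)\|_{L^{p'}_\tau}\le C|t|^{1/2-d}$, and
H\"older's inequality completes the proof.
\eproof

{\it Proof of Theorem 1.1.} The operators $U_j(t)=P^jU(t)$ and their adjoints
have the same form as $U(\pm t)$, with other functions $\varphi$. By (2.4) and
duality, for $g\in L^2$,
$$|(U(t)g)(y)|\le C\sum_{j=0}^n\sup_{f\in{\cal F}(y)}
\left|\langle U_j(t)^*f,g\rangle\right|.\eqno{(4.9)}$$
Inserting (4.1), we obtain
$$\left\|\rho^{-\sigma}U(t)\rho^{-\sigma-s}\right\|_{L^2\to L^\infty}
\le C|t|^{\frac12-d}\left(h^{\nu-1}\mu^d+h^{-m-\frac12}\right).$$
Multiplication by $h^{n+\sigma}h^{-n/2}=h^{m+1/2}$ gives (1.5) and (1.7).

Put $X=|t|^{1/2-d}(h^{2\nu-2}\mu^d+h^{\nu-m-1}+h^{-\sigma})$. Inserting (4.2)
in (4.9), we find $\|\rho^{-\sigma}U(t)g\|_{L^\infty}\le CX\rho(y')^\sigma$ for
$g\in{\cal F}(y')$. The same holds for $U_j(t)^*$, so
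$$\left|\langle U_j(t)^*f,g\rangle\right|\le CX\rho(y)^\sigma
\|\rho^\sigma g\|_{L^1},\quad f\in{\cal F}(y),\ g\in C_0^\infty.$$
A second use of (4.9) gives
$\|\rho^{-\sigma}U(t)\rho^{-\sigma}\|_{L^1\to L^\infty}\le CX$. Multiplication
by $h^{n+\sigma}h^{-n}=h^\sigma$ gives (1.6) and (1.8).
\eproof

{\it Proof of Theorem 1.2.} The operator $P(h)=h^2G$ satisfies (1.1)-(1.4),
with $V^0=0$ and $\mu(h)=h^{-1-k}$, on every compact interval
$I\subset(\lambda_0^2,+\infty)$. Theorem 1.1 gives $A_2\le Ch^{-p_n}$ and
$B_2\le Ch^{-q_n}$. Choose
$\varphi(\lambda^2)=\lambda^{1-r}\chi_0'(\lambda)$ for $\lambda>0$, so that
$$G^{-r/2}\chi_0(\sqrt G)=\int_0^1\varphi(h^2G)\,h^{r-1}dh.$$
Apply the bounds on $A_2$ and $B_2$ at the times $t/h$ and $t/h^2$,
respectively. The two norms in the theorem are then at most
$$C|t|^{-\frac{n-1}{2}-\sigma}\int_0^1h^{r-\frac{n+1}{2}-p_n-1}dh
\qquad{\rm and}\qquad
C|t|^{-\frac n2-\sigma}\int_0^1h^{r+\sigma-q_n-1}dh.$$
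Both integrals converge by the assumptions on $r$.
\eproof

\section*{Appendix}

Here we prove (4.3)-(4.6). The operator $R_0(\lambda)$ is convolution with
$$K(\lambda,x)=\frac i4\left(\frac{\lambda}{2\pi|x|}\right)^{\frac{n-2}{2}}
H^{(1)}_{\frac{n-2}{2}}(\lambda|x|)\quad(\lambda>0),\qquad
K(-\lambda,x)=\overline{K(\lambda,x)}.$$
The classical expansions of the Hankel function at zero and at infinity may be
differentiated. For $\lambda\in J$, $|\alpha|\le 1$ and all $l\ge 0$ they give
$$\left|\partial_\lambda^l\left(e^{-i\lambda|x|}\partial_x^\alpha K(\lambda,x)
\right)\right|\le C_l\,\kappa(x),\qquad
\kappa(x)=|x|^{1-n}+|x|^{-\frac{n-1}{2}}.$$
Integrating by parts in $\lambda$, we bound the Fourier transform of
$\chi\partial_x^\alpha K$ by $C_N\kappa(x)\langle t-|x|\rangle^{-N}$. Since $f$
vanishes outside $B(y,1)$, this proves (4.3) with $\omega_f=\kappa*|f|$.

The function $\kappa$ is locally integrable, so
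$\|\omega_f\|_{L^2(B(y,2))}\le C$ by Young's inequality. Thus the ball $B(y,2)$
contributes $O(1)$ to (4.4) and (4.5). Outside it,
$\omega_f\le C|x-y|^{-(n-1)/2}$, and hence by (2.1)
$$\langle x-y\rangle^m\omega_f(x)\le C\langle x-y\rangle^\sigma
\le Ch^{-\sigma}\rho(x)^\sigma\rho(y)^\sigma.$$
This gives (4.4). It also gives (4.5) for $j=m$, because $r-\sigma>n/2$ and so
$\|\rho^{\sigma-r}\|_{L^2}=Ch^{-n/2}$. For $j=0$ we use
$$\int\rho(x)^{-2r}|x-y|^{1-n}dx
=h^{-1}\int\langle x\rangle^{-2r}|x-hy|^{1-n}dx\le Ch^{-1}.$$
The last integrand is at most the sum of the integrable function
$\langle x\rangle^{-2r}|x|^{1-n}$ and its translate by $hy$.

For $q=2$, the estimate (4.6) follows from (4.3) and (4.5) by integrating first
in $t$. For $q=1$, choose $\beta>1/2$ with $r-\beta>j+1/2$. Since
$|t-|y||\le|t-|x-y||+|x|$, we have
$$\langle h(t-|y|)\rangle^\beta\le C\rho(x)^\beta\langle t-|x-y|\rangle^\beta.$$
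The argument used for $q=2$, with $r-\beta$ in place of $r$, therefore gives
$$\left\|\langle h(t-|y|)\rangle^\beta\langle t\rangle^j
\|u_f(t)\|_{H^1_{-r}}\right\|_{L^2_t}\le Ch^{-j-\frac12}\rho(y)^\sigma.$$
Finally $\|\langle h(t-|y|)\rangle^{-\beta}\|_{L^2_t}=Ch^{-1/2}$, and the
Cauchy-Schwarz inequality yields (4.6).
\eproof

\begin{thebibliography}{99}

\bibitem{A} {\sc S. Agmon}, {\em Spectral properties of Schr\"odinger operators
and scattering theory}, Ann. Scuola Norm. Sup. Pisa (4) {\bf 2} (1975), 151-218.

\bibitem{BG} {\sc M. Beceanu and M. Goldberg}, {\em Schr\"odinger dispersive
estimates for a scaling-critical class of potentials}, Comm. Math. Phys.
{\bf 314} (2012), 471-481.

\bibitem{CCV} {\sc F. Cardoso, C. Cuevas and G. Vodev}, {\em Semi-classical
dispersive estimates}, arXiv:1105.5996.

\bibitem{CCV2} {\sc F. Cardoso, C. Cuevas and G. Vodev}, {\em High frequency
resolvent estimates for perturbations by large long-range magnetic potentials
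and applications to dispersive estimates}, arXiv:1111.4839.

\bibitem{GT} {\sc D. Gilbarg and N. S. Trudinger}, {\em Elliptic partial
differential equations of second order}, 2nd edition, Springer, 1983.

\bibitem{GS} {\sc M. Goldberg and W. Schlag}, {\em Dispersive estimates for
Schr\"odinger operators in dimensions one and three}, Comm. Math. Phys.
{\bf 251} (2004), 157-178.

\bibitem{GV} {\sc M. Goldberg and M. Visan}, {\em A counterexample to
dispersive estimates for Schr\"odinger operators in higher dimensions}, Comm.
Math. Phys. {\bf 266} (2006), 211-238.

\bibitem{JMP} {\sc A. Jensen, E. Mourre and P. Perry}, {\em Multiple commutator
estimates and resolvent smoothness in quantum scattering theory}, Ann. Inst.
H. Poincar\'e Phys. Th\'eor. {\bf 41} (1984), 207-225.

\bibitem{K} {\sc T. Kato}, {\em Wave operators and similarity for some
non-selfadjoint operators}, Math. Ann. {\bf 162} (1966), 258-279.

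\bibitem{LS} {\sc M. Larenas and A. Soffer}, {\em Abstract theory of decay
estimates: perturbed Hamiltonians}, arXiv:1508.04490.

\bibitem{V1} {\sc G. Vodev}, {\em Dispersive estimates of solutions to the wave
equation with a potential in dimensions $n\ge 4$}, Comm. Partial Differential
Equations {\bf 31} (2006), 1709-1733.

\bibitem{V2} {\sc G. Vodev}, {\em Dispersive estimates of solutions to the
Schr\"odinger equation in dimensions $n\ge 4$}, Asymptot. Anal. {\bf 49}
(2006), 61-86.

\end{thebibliography}

\end{document}
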